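# The wall effect in a free molecular gas: a short proof by reduction to a piston

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koike proved that a cylinder pushed away from a plane wall through a collisionless gas in dimension $d\ge2$ approaches its terminal velocity at the rate $t^{-(d-1)}$. We give a short, self-contained proof of this theorem, including existence. The transverse variables are integrated out exactly. The memory force then becomes a sum of nonnegative terms along the orbits of a one-dimensional piston. One argument covers initial velocities below and above the terminal velocity. The formula also gives the exact asymptotic constant.

## 1. The problem and the result

Let $d\ge 2$ and $n=d-1$, and let $\Sigma\subset\mathbb R^n$ be the open ball of radius $R$ about the origin. The cylinder $(X(t),X(t)+h)\times\Sigma$ moves in the half-space $x_1>0$ with velocity $V=X'$. The gas has initial distribution $\frac\kappa2e^{-\beta|\xi|^2}$, where $\kappa=4\pi^{-d/2}\beta^{(d+2)/2}p_0$. Molecules move freely and are reflected specularly by the wall and the cylinder.

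A molecule with velocity $\xi=(v,\eta)\in\mathbb R\times\mathbb R^n$ can hit the front face at time $t$ if $v<V(t)$, and the rear face if $v>V(t)$. Let $y\in\Sigma$ be its point of impact and $\xi_0$ its velocity at time $0$. The drag is
$$
D_V(t)=\kappa\int_{\mathbb R}\int_{\mathbb R^n}\int_\Sigma (V(t)-v)\,|V(t)-v|\,e^{-\beta|\xi_0|^2}\,dy\,d\eta\,dv. \tag{1}
$$
It depends only on $L=X(0)$ and on $V|_{[0,t]}$. Given a force $E>0$, a *solution* is a Lipschitz function $V$ on $[0,\infty)$ with
$$
V'=E-D_V,\qquad V(0)=V_0,\qquad X(0)=L. \tag{2}
$$
As usual for Lipschitz functions, the equation holds almost everywhere, or equivalently in integrated form.

Put $g(v)=e^{-\beta v^2}$. Replacing $\xi_0$ by $\xi$ in (1) gives the memoryless drag $D_0(V(t))$, where
$$
D_0(w)=C_0\int_{\mathbb R}(w-v)|w-v|\,g(v)\,dv,\qquad C_0=\kappa|\Sigma|(\pi/\beta)^{n/2}.
$$
We have $D_0(0)=0$ and $D_0'(w)=2C_0\int|w-v|g(v)\,dv>0$. Also $D_0''(w)=2C_0\int_{-w}^w g\ge0$ for $w\ge0$. So there is a unique *terminal velocity* $U>0$ with $D_0(U)=E$. Set
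$$
J=[U/2,\,3U/2],\qquad \gamma=|U-V_0|,\qquad \rho(t)=\frac{\gamma^3}{(1+t)^{n+3}}+\frac1{(L+t)^{n}}.
$$
All constants below, including the generic ones $C$ and $c$, are positive and depend only on $\beta,p_0,R,U,d$.

**Theorem.** *There are constants $\gamma_0,L_0,A,b$ such that, for $\gamma\le\gamma_0$ and $L\ge L_0$, problem (2) has a solution. Every solution takes values in $J$ and satisfies, for all $t\ge0$,*
$$
U-V(t)=(U-V_0)\,e^{-\int_0^t a}+z(t),\qquad \mathbf 1_{\{t>L\}}\frac{b}{t^{n}}\le z(t)\le A\rho(t), \tag{3}
$$
*where $a(t)$ is the mean value of $D_0'$ between $V(t)$ and $U$.*

If $V_0<U$, then (3) gives $V<U$. Hence $D_0'(U/2)\le a\le D_0'(U)$, and
$$
\gamma e^{-D_0'(U)t}+\mathbf 1_{\{t>L\}}\frac b{t^{d-1}}\ \le\ U-V(t)\ \le\ \gamma e^{-D_0'(U/2)t}+\frac{A\gamma^3}{(1+t)^{d+2}}+\frac{A\,L^{-(d-1)}}{(1+t/L)^{d-1}} .
$$
Together with existence and $V\ge U/2$, these are Koike's main results, Theorems 3.1 and 3.2 of [4].

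If $V_0>U$, then (3) gives
$$
\gamma e^{-D_0'(3U/2)t}-A\rho(t)\ \le\ V(t)-U\ \le\ \gamma e^{-D_0'(U/2)t}-\mathbf 1_{\{t>L\}}\frac b{t^{d-1}} .
$$
These are Theorems 3.3 and 3.4 of [4], whose proofs are omitted there.

### Previous work

Without the wall the rate is $t^{-(d+2)}$. This is due to Caprino, Marchioro and Pulvirenti [1] for $V_0<U$, and to Caprino, Cavallaro and Marchioro [2] for $V_0>U$.

With the wall, the only proof I know is that of [4], which follows the scheme of [1] and takes four lemmas and eight propositions. It estimates the two faces separately and builds an invariant set for a linearised solution map. It proves continuity of that map by a case analysis of $d$-dimensional trajectories and applies Schauder's theorem. A further argument treats arbitrary solutions. For the fact that almost all trajectories are well defined, it refers to an analogous proposition in [1]. The later paper [5] uses the same scheme for a related model.

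### What is new

The main new ingredient is the exact formula (8), in which the dimension enters only through one explicit decreasing function $m$. It simplifies the proof in three ways.

* Both faces are treated together. All terms are nonnegative, so the upper bound follows by telescoping and the lower bound by keeping the first term. The case $d=2$ is not special, and the sign of $U-V$ plays no role.
* Continuity of the drag reduces to the persistence of simple zeros of one scalar function. Molecules escaping sideways need no case analysis.
* One a priori estimate serves for both existence and the bounds on every solution. No invariant set, linearised map or fixed point theorem is needed.

The proof occupies Sections 2–4 and uses no result from the references. Section 5, which is not needed for the Theorem, computes $\lim t^{d-1}(U-V(t))$. In [4] this quantity is only bounded above and below.

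Several ideas are borrowed. The splitting $D=D_0+r$, the sign of $r$, and the estimate of recollisions through mean velocities with a cut at $t/2$ belong to the method of [1]. The role of flights via the wall was found in [4]. A telescoping sum along a single trajectory appears in [5]. Lemma 1(b) uses the standard invariant-measure argument for billiards [3, Ch. 6], and existence uses Tonelli's classical delay approximation.

## 2. The piston

Call $W$ *admissible* if it is a Lipschitz function $[0,\infty)\to J$. In Sections 2 and 3 we fix such a $W$ and put $X(t)=L+\int_0^tW$.

Consider a particle on the half-line, reflected elastically by a wall at $0$ and by a piston at $X(t)$. A *state* is a pair $(t,v)$ with $t>0$ and $v\neq W(t)$. It describes a particle that hits the piston at time $t$ with velocity $v$. The particle comes from the front if $v<W(t)$ and from behind if $v>W(t)$.

Follow the particle backwards. Until it meets the piston again, its position relative to the piston at time $s$ is
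$$
G(s)=|X(t)-(t-s)v|-X(s),
$$
where the absolute value accounts for the wall. Since $X>0$, the function $G$ is $C^1$ near each of its zeros. The zero at $s=t$ is simple, because $G'(t)=v-W(t)$.

If $G$ has no zero in $[0,t)$, call the state *fresh*. Otherwise let $t_1$ be the largest such zero, and let $w$ be the velocity with which the particle left the piston at time $t_1$. There are two kinds of flight:
$$
\begin{aligned}
&\text{direct:} && (t-t_1)\,v=X(t)-X(t_1), && w=v;\\
&\text{via the wall:} && (t-t_1)\,v=X(t)+X(t_1), && w=-v.
\end{aligned}\tag{4}
$$
The velocity just before $t_1$ was $v_1=2W(t_1)-w$.

If $t_1=0$ or $w=W(t_1)$, call $(t,v)$ *degenerate*. Otherwise $t_1$ is a simple zero of $G$, and $T(t,v)=(t_1,v_1)$ is again a state. Write $(t_k,v_k)=T^k(t,v)$, so that $v_0=v$. Call $(t,v)$ *regular* if $(t_N,v_N)$ is fresh for some $N\ge0$.

**Lemma 1.**
*(a) Let $(t,v)$ be regular for $W$, and let admissible $W_j$ converge to $W$ locally uniformly. For large $j$ the state is regular for $W_j$ with the same $N$, and each $(t_k,v_k)$ converges to its value for $W$.*

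*(b) Almost every state is regular.*

*Proof.* (a) A small change of $(t,v,W)$ changes $G$ slightly in the uniform norm, and slightly in $C^1$ near its zeros. So the simple zeros $t$ and $t_1$ move only slightly, and no zero appears between them. Likewise a fresh state stays fresh. Apply this $N+1$ times. The argument also shows that $T$ is continuous and has an open domain.

(b) The map $\Phi(t,v)=(X(t)-tv,\,v)$ has Jacobian $W(t)-v$, so it is a local diffeomorphism on the set of states. Equation (4) says that
$$
\Phi(t_1,w)=\pm\Phi(t,v). \tag{5}
$$
Thus $(t,v)\mapsto(t_1,w)$ locally preserves the measure $d\nu=|W(t)-v|\,dt\,dv$ on the domain of $T$. The reflection $(s,w)\mapsto(s,2W(s)-w)$ also preserves $\nu$. Finally $T$ is injective, because the particle can be run forwards. Hence $\nu(TQ)=\nu(Q)$ for every Borel set $Q$ in the domain of $T$.

By (5), $\Phi$ maps each degenerate state, up to sign, into the line $\{L\}\times\mathbb R$ or the locally Lipschitz curve $s\mapsto\Phi(s,W(s))$. So the degenerate states form a null set, and so do their preimages under all powers of $T$.

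It remains to exclude infinite orbits. Suppose $(t,v)$ has one. By (4), $v\ge U/2$, and a direct flight requires $v\in J$. If $v>3U/2$, induction shows that every flight is via the wall and that $v\le v_k\le v+3Uk$. Then $t_k-t_{k+1}\ge 2L/(v+3Uk)$, which is impossible because these numbers have infinite sum. So $v\in J$.

For each $\tau$, the set $Q$ of states with an infinite orbit and $t\le\tau$ therefore has finite measure. Since $TQ\subset Q$ and $\nu(TQ)=\nu(Q)$,
$$
\int_Q t_1\,d\nu=\int_{TQ}t\,d\nu=\int_Q t\,d\nu .
$$
But $t_1<t$, so $\nu(Q)=0$. ∎

From now on we consider only regular states. Statements about the drag hold for almost every $t$.

## 3. A formula for the memory force

For $\theta\ge0$ define
$$
m(\theta)=\kappa\int_\Sigma\int_{\mathbb R^n}\mathbf 1_\Sigma(y-\theta\eta)\,e^{-\beta|\eta|^2}\,d\eta\,dy .
$$
Then $m(0)=C_0$, and $m$ is nonincreasing because $\Sigma$ is convex. The substitution $y'=y-\theta\eta$ gives
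$$
\theta^nm(\theta)=\kappa\int_\Sigma\int_\Sigma e^{-\beta|y-y'|^2/\theta^2}\,dy'\,dy\ \nearrow\ \kappa|\Sigma|^2\qquad(\theta\to\infty). \tag{6}
$$
Consequently
$$
c(1+\theta)^{-n}\le m(\theta)\le C(1+\theta)^{-n}. \tag{7}
$$

**Lemma 2.** *We have $D_W(t)=D_0(W(t))+r_W(t)$, where*
$$
\boxed{\,r_W(t)=\int_{\mathbb R}(v-W(t))^2S(t,v)\,dv,\qquad S(t,v)=\sum_{k=1}^N m(t-t_k)\,\bigl|g(v_k)-g(v_{k-1})\bigr|.\,} \tag{8}
$$
*Here $S=0$ if $N=0$. If $N\ge1$, then*
$$
m(t)\,|g(v_1)-g(v)|\ \le\ S(t,v)\ \le\ C\,m(t-t_1)\,g(v). \tag{9}
$$

*Proof.* Follow backwards the molecule $(y,v,\eta)$ in (1). Reflections at the faces and at the wall do not change $\eta$, so its transverse position is $y-(t-s)\eta$. While this point lies in $\Sigma$, the axial motion is that of the piston particle, shifted by $h$ for the front face. Once the point leaves $\Sigma$ it never returns. From then on the molecule can meet only the wall, which preserves its speed.

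So, apart from a null set of $(y,\eta)$, the molecule meets the cylinder at exactly those times $t_k$ for which $y-(t-t_k)\eta\in\Sigma$. These indices form an initial segment of $\{1,\dots,N\}$. Therefore
$$
e^{-\beta|\xi_0|^2}=e^{-\beta|\eta|^2}\Bigl[g(v)+\sum_{k=1}^N\mathbf 1_\Sigma\bigl(y-(t-t_k)\eta\bigr)\bigl(g(v_k)-g(v_{k-1})\bigr)\Bigr]. \tag{10}
$$
The reflection law gives
$$
v_{k-1}^2-v_k^2=4W(t_k)\bigl(W(t_k)-v_k\bigr).
$$
The piston particle never changes sides, so $W(t_k)-v_k$ has the sign of $W(t)-v$. Since $W>0$, every increment $g(v_k)-g(v_{k-1})$ has this sign too. Inserting (10) into (1) and integrating in $y$ and $\eta$ gives (8).

For the lower bound in (9), keep the first term. For the upper bound, the increments telescope to give
$$
S\le m(t-t_1)\,|g(v_N)-g(v)|.
$$
Behind the piston, $0<g(v_N)<g(v)$. In front of it, flights are direct, so $v\in J$ and $|g(v_N)-g(v)|\le1\le g(v)/g(3U/2)$. ∎

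**Lemma 3.**
*(a) Suppose $|W-U|\le\varphi$ on $[0,t]$, with $\varphi$ nonincreasing. Put $\bar\varphi(t)=t^{-1}\int_0^t\varphi$. Then*
$$
r_W(t)\le C\Bigl[\varphi(t/2)^3+\frac{\bar\varphi(t)^3}{(1+t)^{n}}+\frac1{(L+t)^{n}}\Bigr]. \tag{11}
$$
*The first two terms bound the contribution of those $v$ whose flight from $t_1$ to $t$ is direct.*

*(b) If $t\ge L/2$, then $r_W(t)\ge c(1+t)^{-n}$.*

*Proof.* (a) For a direct flight, $v$ is the mean of $W$ over $[t_1,t]$. By (7) and (9):

* if $t_1\ge t/2$, then $|v-W(t)|\le2\varphi(t/2)$ and $S\le C$;
* if $t_1<t/2$, then $|v-W(t)|\le2\bar\varphi(t)$ and $S\le C(1+t)^{-n}$.

The second case uses that both $\varphi(t)$ and the mean of $\varphi$ over $[t_1,t]$ are at most $\bar\varphi(t)$. Integrating $(v-W(t))^2$ over these two ranges gives the first two terms of (11).

For a flight via the wall, (4) gives $(t-t_1)v\ge X(t)\ge c(L+t)$. So
$$
S(t,v)\le C(L+t)^{-n}\,|v|^n g(v), \tag{12}
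$$
and integration gives the third term.

(b) Let $v>2U+4$. Then $tv>2Ut+2L>X(t)+L$, so $G(0)>0$. Since $G<0$ just before $t$, the state is not fresh. Its flight is via the wall because $v\notin J$. Hence $v_1=v+2W(t_1)\ge v+U$. Now (9) and (7) give
$$
r_W(t)\ge16\,m(t)\int_{2U+4}^\infty\bigl(g(v)-g(v+U)\bigr)\,dv\ge c(1+t)^{-n}. \qquad ∎
$$

## 4. Proof of the Theorem

### The estimates

Let $V$ be a Lipschitz function with $V(0)=V_0$ and the following property:

$(*)$ $V$ satisfies (2) on every interval $[0,\tau]$ on which its values lie in $J$.

Every solution has this property. We show that $(*)$ implies that $V$ stays in $J$ and satisfies (3).

Put $u=U-V$, $a_0=D_0'(U/2)$ and $a_1=D_0'(3U/2)$. Fix $K$ with $e^{-a_0t}\le(K-1)(1+t)^{-n-3}$ for all $t\ge 0$. We use the barrier
$$
\varphi(t)=\frac{K\gamma}{(1+t)^{n+3}}+\frac1{(L+t)^{n/3}} .
$$
The weak exponent $n/3$ suffices because (11) is cubic in $\varphi$. Take $\gamma_0$ small and $L_0\ge2$ large enough that $\varphi(0)\le U/2$. Note that $|u(0)|<\varphi(0)$.

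Suppose $|u|\le\varphi$ on $[0,\tau]$. Then $V$ lies in $J$ on this interval. By Lemma 2, $u'=-au+r_V$ there, with $a_0\le a\le a_1$. Thus
$$
u(t)=u(0)\,e^{-\int_0^ta}+z(t),\qquad z(t)=\int_0^te^{-\int_s^ta}\,r_V(s)\,ds\ \ge 0. \tag{13}
$$
We have
$$
\varphi(t/2)^3\le C\rho(t),\qquad \bar\varphi(t)\le\frac{K\gamma}{1+t}+L^{-n/3},\qquad L(1+t)\ge L+t .
$$
So (11) gives $r_V\le C\rho$ on $[0,\tau]$. Also $\rho(s)\le(1+t-s)^{n+3}\rho(t)$ for $0\le s\le t$. Hence
$$
z(t)\le C\rho(t)\int_0^\infty e^{-a_0\sigma}(1+\sigma)^{n+3}\,d\sigma=:A\rho(t), \tag{14}
$$
with $A$ independent of $\gamma$, $L$ and $\tau$.

Now require also that $A\gamma_0^2\le1$ and $AL_0^{-2n/3}<1$. Then
$$
|u(\tau)|\le\gamma e^{-a_0\tau}+A\rho(\tau)<\varphi(\tau).
$$
So there is no first time at which $|u|=\varphi$. Therefore $V$ stays in $J$, and (13) and (14) hold for all $t\ge0$.

If $t>L$, then $t-1\ge L/2$, and Lemma 3(b) gives
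$$
z(t)\ge e^{-a_1}\int_{t-1}^tr_V(s)\,ds\ge b\,t^{-n}.
$$
This proves (3).

### Existence

By (9), the integrand in (8) is at most $C(1+v^2)g(v)$ for every admissible $W$. Hence $|D_W|\le C$. Lemma 1 and dominated convergence in $(t,v)$ also show that, for admissible $W_j$ and $W$,
$$
W_j\to W\ \text{locally uniformly}\quad\Longrightarrow\quad D_{W_j}\to D_W\ \text{in }L^1_{\rm loc}([0,\infty)). \tag{15}
$$
Let $\chi:\mathbb R\to J$ be the nearest-point projection. Define $V_j$ by
$$
V_j(t)=V_0+\int_0^{\max(t-1/j,\,0)}\bigl(E-D_{\chi\circ V_j}(s)\bigr)\,ds .
$$
The drag depends only on the past, so this determines $V_j$ successively on intervals of length $1/j$. The $V_j$ have a common Lipschitz constant. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a Lipschitz function $V$. By (15),
$$
V(t)=V_0+\int_0^t\bigl(E-D_{\chi\circ V}(s)\bigr)\,ds .
$$
So $V$ has property $(*)$ and therefore stays in $J$. Hence $\chi\circ V=V$, and $V$ solves (2). ∎

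## 5. A by-product: the exact constant

**Proposition.** *Every solution in the Theorem satisfies*
$$
\lim_{t\to\infty}t^{d-1}\bigl(U-V(t)\bigr)=\frac{\Lambda}{D_0'(U)},
$$
*where*
$$
\Lambda=\kappa|\Sigma|^2\sum_{k=1}^\infty\int_0^\infty p^2\Bigl(1+\frac p{2kU}\Bigr)^{d-1}\Bigl[g\bigl(p+(2k-1)U\bigr)-g\bigl(p+(2k+1)U\bigr)\Bigr]dp .
$$
*In particular, the limit depends neither on $V_0$ nor on the initial distance $L$ from the wall.*

*Proof.* Let $t\to\infty$ along any sequence of times at which almost every $v$ is regular. By (3), Lemma 3(a) applies with $\varphi(t)=C(1+t)^{-n}$. Since $\bar\varphi(t)\to0$, direct flights contribute $o(t^{-n})$ to $r_V(t)$. For flights via the wall, (12) permits dominated convergence in $v$. A fixed $v<U$ is eventually a front state and contributes nothing to this part.

Fix $v=U+p$ with $p>0$, regular along the sequence. For large $t$ we have $v>V(t)$ and $G(0)>0$, so $t_1$ exists. The flight is not direct once $\bar\varphi(t)<p$. So (4) gives $(t-t_1)v=U(t+t_1)+o(t)$. Hence
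$$
t_1/t\to\frac{v-U}{v+U},\qquad v_1\to v+2U.
$$
Iterating this argument gives, for each fixed $k$,
$$
t_k/t\to\frac{p}{p+2kU},\qquad v_k\to p+(2k+1)U.
$$
By (6),
$$
t^nm(t-t_k)\to\kappa|\Sigma|^2\Bigl(1+\frac p{2kU}\Bigr)^n .
$$
The terms of $t^nS$ beyond the $k$-th have sum at most $t^nm(t-t_1)g(v_k)$, so we may pass to the limit term by term. Thus $t^nr_V(t)\to\Lambda$ as $t\to\infty$ outside a null set of times. We may redefine $r_V$ on that set so that the limit holds without exception.

Finally, $a(t)\to D_0'(U)$, and the first term in (13) decays exponentially. In
$$
t^nz(t)=\int_0^te^{-\int_{t-\sigma}^ta}\;t^n\,r_V(t-\sigma)\,d\sigma
$$
the integrand is at most $Ce^{-a_0\sigma}(1+\sigma)^n$ and tends to $\Lambda e^{-D_0'(U)\sigma}$. Dominated convergence finishes the proof. ∎

**Scope.** As in [4], uniqueness is not claimed. The supplementary remarks of [4] on $C^1$ regularity and on intermediate times are not part of its theorems and are not treated here.
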